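\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\g{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\ft{\mathfrak{t}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\ad{\mathrm{ad}\,}
\def\Ad{\mathrm{Ad}\,}

\begin{document}

\begin{center}
{\LARGE \bf Real affine Toda field theories: absence of discrete\\[8pt] spectrum and bijectivity of the scattering map}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the Lax operator of the affine Toda field theory with real fields, for an arbitrary simple Lie algebra of rank $r\ge2$. We prove that for every integrable potential it has neither discrete eigenvalues nor spectral singularities. The diagonal Gauss factors of the scattering matrix are expressed through the minimal set of scattering data by a single formula, which covers the exceptional algebras. The scattering map is then shown to be a real-analytic diffeomorphism from a weighted $L^2$ space of potentials onto the set of all $r$-tuples of functions in $H^1_0(0,\infty)$ of modulus less than one. No smallness or genericity is assumed. It also follows that the solitonless assumption made in recent work on the real Tzitz\'eica equation always holds.
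\end{abstract}

\section{Introduction}

Affine Toda field theories (ATFT) are massive integrable models in $1+1$ dimensions attached to the simple Lie algebras $\g$ \cite{BCDS,Mikh,MOP}. In light-cone coordinates their field equations read
\begin{equation}\label{atft}
\frac{\partial^2q}{\partial x\,\partial t}=\sum_{j=0}^r n_j\alpha_j\,e^{-(\alpha_j,q)} .
\end{equation}
Here $\alpha_1,\dots,\alpha_r$ are the simple roots, $\alpha_0$ is the minimal root, $n_0=1$ and $\sum_jn_j\alpha_j=0$.

The inverse scattering method relates (\ref{atft}) to a Lax operator $L=\partial_x-q_x-\lambda J$ with a $\mathbb Z_h$-reduction, $h$ being the Coxeter number. For $r\geq2$ the eigenvalues of $J$ do not lie on a line. The Riemann--Hilbert problem (RHP) is therefore posed on $2h$ rays, and the self-adjointness which excludes bound states for the sinh-Gordon equation is lost. The general theory of such operators \cite{BC} treats generic potentials and generic scattering data. The effect of the reduction was analysed in \cite{G22,GMSV,GY94,GY15}. For a formulation by Gelfand--Levitan--Marchenko equations, and for trace identities, see \cite{Nied} and the references there.

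Gerdjikov, Grahovski and Stefanov \cite[Theorem 1]{GGS} showed for any $\g$ that, if $L$ has no discrete eigenvalues, the reflection coefficients on two neighbouring rays determine the scattering matrices and the potential. This leaves three questions. When does the hypothesis hold? How are the diagonal Gauss factors actually recovered for the exceptional algebras? Which functions occur as reflection coefficients? The second question and the inverse scattering problem are listed as open in \cite{GGS}. To our knowledge the first has remained unanswered even for $\mathfrak{sl}_3$. The long-time analysis of the real Tzitz\'eica equation in \cite{HWZ} takes the absence of discrete spectrum as an assumption and supports it by a numerical example; the later paper \cite{TT} deals with complex fields.

Our aim is to answer these questions for all simple $\g$ of rank $r\ge2$ at once.
\begin{itemize}
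\item For real $q$ with $q_x\in L^1$ there are no eigenvalues and no spectral singularities (Theorem \ref{thm1}, Corollary \ref{cor1}). The same holds in laboratory coordinates, which removes the assumption of \cite{HWZ} (Corollary \ref{cor2}).
\item The diagonal Gauss factors obey an explicit dispersion relation (Theorem \ref{thm2}). Here complex fields and discrete eigenvalues are allowed, so the formula also applies to the real Hamiltonian forms.
\item For real fields vanishing at infinity, with $(1+|x|)q_x\in L^2$, the minimal set consists of $r$ functions $\tau_\beta\in H^1_0(0,\infty)$ with $|\tau_\beta|<1$. Every such set comes from exactly one field (Theorem \ref{thm3}).
\end{itemize}
The last statement extends to ATFT the bijectivity theorem of Zhou \cite{Zhou} for the defocusing Zakharov--Shabat system; see \cite{Liu} for a $3\times3$ system whose contour is a line.

Several of our tools are classical. The Coxeter geometry of \cite{Kostant,Steinberg} was applied to the masses and $S$-matrices of ATFT in \cite{Dorey,Freeman,FLO}, and to the Stokes data of the tt*-Toda equations in \cite{GH}. The identity between generalized minors is a special case of one in \cite{FZ}. The Fourier splitting of oscillatory jumps goes back to \cite{DZ}. The new point is a positivity argument. The boundary of each sector of analyticity is the bisector of the neighbouring ones, and the minors analytic in those are real there. This prevents zeros from entering any of the sectors.

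The paper is organized in the following way. Section 2 contains the algebraic background. Section 3 treats the direct problem and the absence of discrete spectrum. In Section 4 we derive the dispersion relations and estimate the solutions of the RHP. Section 5 gives the bijectivity theorem and comments on the exceptional algebras. Some remaining problems are listed in the Conclusions.

\section{The Lax pair and the Coxeter plane: preliminaries}

\subsection{The Lax pair}

Let $\g$ be a complex simple Lie algebra of rank $r\ge2$, so that $h\ge3$, and let $G$ be its simply connected group. Let $\fh$ be a Cartan subalgebra and $\fa\subset\fh$ the real span of the coroots. An invariant form $(\cdot,\cdot)$, positive on $\fa$, identifies Cartan subalgebras with their duals. A field or potential is called \emph{real} if it takes values in $\fa$.

We choose root vectors $E_\alpha$ in the normal real form, with $(E_\alpha,E_{-\alpha})=1$ and structure constants $N_{-\alpha,-\beta}=-N_{\alpha,\beta}$. Every finite-dimensional module then has a Hermitian product $\langle v,v'\rangle=v^\dagger v'$ in which $\fa$ is Hermitian and $E_\alpha^\dagger=E_{-\alpha}$. It also has an antiunitary involution $v\mapsto\bar v$ commuting with $\fa$ and all $E_\alpha$. Put
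\[
J=\sum_{j=0}^r\sqrt{n_j}\,E_{\alpha_j},\qquad\text{so that}\qquad[J,J^\dagger]=\sum_jn_j\alpha_j=0 .
\]
Equation (\ref{atft}) is the compatibility condition of
\begin{equation}\label{lax}
L\psi\equiv\psi_x-(\lambda J+u)\psi=0,\quad u=q_x,\qquad\qquad\psi_t=-\lambda^{-1}(e^{\ad q}J^\dagger)\psi .
\end{equation}
The operator $L$ is that of \cite{GGS}, up to a constant gauge transformation and a rescaling of $\lambda$.

Let $\epsilon=e^{\pi i/h}$, $\omega=\epsilon^2$ and $C_\g=\exp(2\pi iH_*/h)$, where $\alpha_j(H_*)=1$ for $j=1,\dots,r$. The automorphism $\Ad C_\g$ has order $h$, its fixed subalgebra is $\fh$, and it multiplies $J$ by $\omega$. The operator $C_\g$ is unitary and $\overline{C_\g v}=C_\g^{-1}\bar v$. Hence the maps $\sigma_\nu v=C_\g^\nu\,\bar v$ are antiunitary, and
\begin{equation}\label{sigma}
\sigma_\nu^2=1,\qquad\sigma_\nu\ \text{commutes with }\fa,\ \epsilon^\nu J\text{ and }\epsilon^{-\nu}J^\dagger .
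\end{equation}

\subsection{Rays, roots and weights}

We use two known facts.

(K) \cite{Kostant} The element $J$ is regular semisimple, so its centralizer $\ft$ is a second Cartan subalgebra. On $\ft$ the map $\Ad C_\g$ acts as a Coxeter element $c$. This element has no nonzero fixed vector, and it splits the root system $R$ of $(\g,\ft)$ into $r$ orbits of length $h$.

From now on, roots and weights refer to $\ft$. Since $J^\dagger\in\ft$, we have $\ft^\dagger=\ft$. Thus weight spaces are mutually orthogonal, and weights are real on the Hermitian elements of $\ft$. The Hermitian elements
\[
P(\lambda)=\tfrac12(\lambda J+\bar\lambda J^\dagger),\qquad\lambda\in\CC,
\]
fill the Coxeter plane of $c$, and $\beta(P(\lambda))=\re\lambda\beta(J)$.

(S) \cite{Steinberg}, \cite[\S\S3.17--3.19]{Hum} The root hyperplanes meet the Coxeter plane in $h$ lines at equal angles. Each of the $2h$ open sectors lies in a Weyl chamber. The simple roots of this chamber split into two sets of mutually orthogonal roots. Up to sign, these are exactly the roots that vanish on the two sides of the sector.

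\begin{lemma}\label{lem1}
The element $P(\lambda)$ is singular exactly on the rays $l_\nu=\{k\epsilon^\nu:k\ge0\}$, $\nu\in\mathbb Z/2h\mathbb Z$.
\end{lemma}

\begin{proof}
By (S) it suffices to show that $P(1)$ is singular. Suppose it is regular. In each fundamental module its top eigenspace is then a line, which is $\sigma_0$-invariant by (\ref{sigma}). So all fundamental weights, and hence all roots, are real on $J$. This contradicts $(c\beta)(J)=\omega^{-1}\beta(J)\ne0$, because $h\ge3$.
\end{proof}

Let $\Gamma$ be the union of the rays, oriented outwards. Let $\Omega_\nu$ be the open sector between $l_\nu$ and $l_{\nu+1}$, and let $\Sigma_\nu=\overline\Omega_\nu\cup\overline\Omega_{\nu+1}$. The bisector of $\Sigma_\nu$ is $l_{\nu+1}$. Put
\[
m_\beta=|\beta(J)|,\qquad\delta_\nu=\{\beta\in R:\ \epsilon^\nu\beta(J)=-im_\beta\}.
\]
The sets $\delta_\nu$ partition $R$, and $c\delta_\nu=\delta_{\nu+2}$. Hence $\delta=\delta_0\cup\delta_1$ contains one root from each of the $r$ orbits. By (S), the simple roots of the chamber containing $P(\Omega_\nu)$ form the set
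\[
\Pi_\nu=\delta_\nu\cup(-\delta_{\nu+1}).
\]
Moreover $\Pi_{\nu-1}=W_\nu\Pi_\nu$, where $W_\nu$ is the product of the reflections in the roots of $\delta_\nu$.

For $\beta\in\delta_\nu$ let $\varpi_\beta$ be the fundamental weight of $\Pi_\nu$ dual to $\beta$. The other fundamental weights of $\Pi_\nu$ are fixed by $W_\nu$, so they are the $\varpi_\gamma$ with $\gamma\in\delta_{\nu-1}$. Applying this to $\Pi_{\nu-1}$, we get a bijection $\beta\mapsto\beta^-$ of $\delta_\nu$ onto $\delta_{\nu-2}$ such that
\begin{equation}\label{weights}
\varpi_{\beta^-}=W_\nu\varpi_\beta=\varpi_\beta-\beta,\qquad2\varpi_\beta-\beta=\sum_{\gamma\in\delta_{\nu-1}}I_{\beta\gamma}\varpi_\gamma .
\end{equation}
The integers $I_{\beta\gamma}\ge0$ are the negatives of off-diagonal entries of the Cartan matrix.

Choose root vectors $e_\beta$ and $f_\beta=e_\beta^\dagger$ with $[e_\beta,f_\beta]=\beta^\vee$ and $e_{c\beta}=(\Ad C_\g)e_\beta$. By (K), the elements of $\fh$ are exactly the sums
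\begin{equation}\label{ucomp}
u=\sum_{\beta\in R}u_\beta e_\beta,\qquad u_{c\beta}=u_\beta .
\end{equation}

For $\beta\in\delta_\nu$ let $V_\beta$ be the irreducible module with extremal weight $\varpi_\beta$. Let $v_\beta$ be a unit vector of this weight. Then $v'_\beta=f_\beta v_\beta$ is a unit vector of weight $\varpi_{\beta^-}$. The weight $\varpi_\beta$ is the highest one for both $\Pi_\nu$ and $\Pi_{\nu+1}$. Therefore $\re\lambda\varpi_\beta(J)$ is the top eigenvalue of $P(\lambda)$ on $V_\beta$ for all $\lambda\in\Sigma_\nu$. The top eigenspace is $\CC v_\beta$ in the interior of $\Sigma_\nu$, and $\CC v_\beta\oplus\CC v'_\beta$ on $l_\nu\setminus\{0\}$.

\section{On the spectrum of the Lax operators with real potentials}

\subsection{The scattering coefficients}

Let first $u\in L^1(\RR,\fh)$ have compact support. Let $\psi_\pm$ be the $G$-valued solutions of $L\psi=0$ that equal $e^{\lambda Jx}$ near $\pm\infty$, and let $T=\psi_+^{-1}\psi_-$. Then
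\begin{equation}\label{series}
T=1+\sum_{n\ge1}\int_{x_1>\dots>x_n}e^{-\lambda Jx_1}u(x_1)e^{\lambda J(x_1-x_2)}u(x_2)\cdots u(x_n)e^{\lambda Jx_n}\,dx .
\end{equation}
For $\beta\in\delta_\nu$ write $v=v_\beta$, $v'=v'_\beta$, and define
\[
a_\beta=v^\dagger Tv\quad\text{on }\Sigma_\nu,\qquad b_\beta=v^\dagger Tv',\quad\tilde b_\beta=v'^\dagger Tv\quad\text{on }l_\nu .
\]
Note that $v'^\dagger Tv'=a_{\beta^-}$ on $l_\nu$. For $\lambda\in\Sigma_\nu$ we also use the Jost vector $\phi_\beta=e^{-\lambda\varpi_\beta(J)x}\psi_-v$ and the covector $\phi^*_\beta=e^{\lambda\varpi_\beta(J)x}v^\dagger\psi_+^{-1}$. With $K=J-\varpi_\beta(J)$ they satisfy
\begin{equation}\label{volt}
\phi_\beta(x)=v+\int_{-\infty}^xe^{\lambda K(x-y)}u\phi_\beta\,dy,\qquad
\phi^*_\beta(x)=v^\dagger+\int_x^\infty\phi^*_\beta u\,e^{\lambda K(y-x)}dy .
\end{equation}
Since $J$ is normal, $\|e^{\lambda Ky}\|\le1$ for $y\ge0$ and $\lambda\in\Sigma_\nu$. So the $n$-th term of the series for each of these five quantities is bounded by $\|u\|_1^n/n!$. We use the series to define them for all $u\in L^1(\RR,\fh)$.

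Functions on $l_\nu$ are regarded as functions of $k=|\lambda|$. The symmetry $T(\omega\lambda)=C_\g T(\lambda)C_\g^{-1}$ gives
\begin{equation}\label{zh}
a_{c\beta}(\omega\lambda)=a_\beta(\lambda),\qquad b_{c\beta}(k)=b_\beta(k),\qquad\tilde b_{c\beta}(k)=\tilde b_\beta(k).
\end{equation}
We write $L^{2,1}=L^2(\RR,(1+x^2)dx)$, which is contained in $L^1$, and $H^1_0=\{g\in H^1(0,\infty):g(0)=0\}$.

\begin{lemma}\label{lem2}
Let $u\in L^1(\RR,\fh)$ and $\beta\in\delta_\nu$.

A) The functions $\phi_\beta-v$, $\phi^*_\beta-v^\dagger$, $a_\beta-1$, $b_\beta$, $\tilde b_\beta$ are bounded and continuous. They tend to $0$ as $\lambda\to\infty$, uniformly in $x$, and depend continuously on $u$, uniformly in $x$ and $\lambda$. The first three are analytic inside $\Sigma_\nu$.

B) If also $u\in L^2$, they are square integrable on each ray $l_\mu$ on which they are defined, with norms bounded in $x$.

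C) The maps $u\mapsto(a_\beta-1)|_{l_\nu}$ and $u\mapsto b_\beta$ are entire from $L^{2,1}$ to $H^1(0,\infty)$.
\end{lemma}

\begin{proof}
A) Everything except the limits follows from the bound on the terms. By (\ref{ucomp}) we have $uv\perp v$, and $K$ is invertible on $v^\perp$. Hence $\int_{-\infty}^xe^{\lambda K(x-y)}uv\,dy$ is $O(1/|\lambda|)$ for step functions $u$, and $o(1)$ in general, uniformly in $x$. Gronwall's inequality gives $\phi_\beta\to v$, and likewise $\phi_\beta^*\to v^\dagger$. The other limits follow from the Riemann--Lebesgue lemma and the formulae
\begin{equation}\label{ab}
a_\beta=1+\int v^\dagger u\phi_\beta\,dx,\quad b_\beta=\int e^{im_\beta kx}\phi^*_\beta uv'\,dx,\quad\tilde b_\beta=\int e^{-im_\beta kx}v'^\dagger u\phi_\beta\,dx .
\end{equation}

B) Suppose that $z\ne0$ and $\re(zy+z_0)\le0$ for $y$ in an interval $S$. Then
\begin{equation}\label{laplace}
\int_0^\infty\Big|\int_Sg(y)e^{k(zy+z_0)}dy\Big|^2dk\le C(z)\|g\|_2^2 .
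\end{equation}
For $\re z=0$ this is Plancherel's theorem. Otherwise translate $y$ so that $\re z_0=0$, integrate in $k$ and apply Hilbert's inequality.

Now insert (\ref{ucomp}) into the series. The $n$-th term becomes a sum of at most $|R|^n$ integrals
\[
\int_{x_1>\dots>x_n}e^{k\Lambda}\,u_{\gamma_1}(x_1)\cdots u_{\gamma_n}(x_n)\,dx_1\cdots dx_n
\]
with coefficients of size at most $C^n$. For $\phi_\beta$ and $\phi_\beta^*$ the domain is further restricted by $x_1<x$ or $x_n>x$. The function $\Lambda$ is affine, with $\partial\Lambda/\partial x_j=-\epsilon^\mu\gamma_j(J)\ne0$. Whenever the coefficient is nonzero, $\re\Lambda\le0$ on the domain. Apply (\ref{laplace}) in any one variable and Minkowski's inequality in the others. This bounds the $L^2(dk)$ norm of the $n$-th term by $C^n\|u\|_2\|u\|_1^{n-1}/(n-1)!$.

C) For $a_\beta$ and $b_\beta$ we have $\Lambda=-\epsilon^\nu\sum_j\gamma_j(J)x_j$. Differentiation in $k$ gives $n$ integrals, in each of which one factor $u_{\gamma_j}$ is replaced by $x_ju_{\gamma_j}$. Applying (\ref{laplace}) in that variable, we get the bound $nC^n\|xu\|_2\|u\|_1^{n-1}/(n-1)!$. It holds first for compact support and then by density. So the series converge in $H^1$, uniformly on bounded sets of $L^{2,1}$.
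\end{proof}

\begin{lemma}\label{lem3}
Let $u\in L^1(\RR,\fh)$, $\beta\in\delta_\nu$ and $\lambda\in l_\nu$. Then
\begin{equation}\label{minor}
a_\beta\,a_{\beta^-}-b_\beta\tilde b_\beta=\prod_{\gamma\in\delta_{\nu-1}}a_\gamma^{I_{\beta\gamma}} .
\end{equation}
If $u$ is real, then $a_\gamma(\lambda)$ is real for $\gamma\in\delta_{\nu-1}$, and $a_{\beta^-}=\overline{a_\beta}$, $\tilde b_\beta=\overline{b_\beta}$. Thus
\begin{equation}\label{unit}
|a_\beta|^2=|b_\beta|^2+\prod_{\gamma\in\delta_{\nu-1}}a_\gamma^{I_{\beta\gamma}}\qquad\text{on }l_\nu .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that $u$ has compact support. The identity (\ref{minor}) holds for every element of $G$ in place of $T$ \cite[Theorem 1.17]{FZ}. We recall why. Let $N^\pm_\nu$ be the unipotent subgroups defined by $\Pi_\nu$. The products $n_-Dn_+$ with $n_\pm\in N^\pm_\nu$ and $D\in\exp\ft$ are dense in $G$. Both $n_+$ and $n_-^\dagger$ preserve the span of $v,v'$. So the matrix elements of such a product between $v,v'$ form the matrix
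\begin{equation}\label{block}
\begin{pmatrix}1&0\\y&1\end{pmatrix}
\begin{pmatrix}D^{\varpi_\beta}&0\\0&D^{\varpi_\beta-\beta}\end{pmatrix}
\begin{pmatrix}1&z\\0&1\end{pmatrix}.
\end{equation}
Here $D^\varpi$ is the value of the character $\varpi$ at $D$, $y$ is the coefficient of $f_\beta$ in $\log n_-$, and $z$ is that of $e_\beta$ in $\log n_+$. Taking the determinant and using (\ref{weights}) gives (\ref{minor}).

Let $u$ be real. By (\ref{sigma}), $\sigma_\nu$ commutes with $T(\lambda)$ and preserves the top eigenspaces of $P(\epsilon^\nu)$. For $\gamma\in\delta_{\nu-1}$ the top eigenspace in $V_\gamma$ is the line $\CC v_\gamma$. Hence both $a_\gamma(\lambda)$ and $\epsilon^\nu\varpi_\gamma(J)$ are real.

In $V_\beta$ the top eigenspace is spanned by $v,v'$. The eigenvalues of $\epsilon^\nu J$ on it are distinct, have the same real part, and form a set closed under conjugation. They are therefore conjugate to each other, and $\sigma_\nu v=\zeta v'$ with $|\zeta|=1$. Since $\sigma_\nu^2=1$, also $\sigma_\nu v'=\zeta v$. The remaining claims follow from $\overline{\langle v_1,Tv_2\rangle}=\langle\sigma_\nu v_1,T\sigma_\nu v_2\rangle$.
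\end{proof}

Where the denominators do not vanish, we define the reflection coefficients
\[
\tau_\beta=\frac{b_\beta}{a_\beta},\qquad\tilde\tau_\beta=\frac{\tilde b_\beta}{a_{\beta^-}},\qquad\rho_\beta=\frac{\tilde b_\beta}{a_\beta},\qquad\tilde\rho_\beta=\frac{b_\beta}{a_{\beta^-}} .
\]
By (\ref{zh}) they depend only on the orbit of $\beta$. Up to signs, $\{\tau_\beta,\tilde\tau_\beta\}_{\beta\in\delta}$ and $\{\rho_\beta,\tilde\rho_\beta\}_{\beta\in\delta}$ are the two minimal sets of \cite{GGS}. For real $u$ we have $\tilde\tau_\beta=\bar\tau_\beta$ and $\tilde\rho_\beta=\bar\rho_\beta$.

\subsection{Absence of zeros}

Discrete eigenvalues and spectral singularities correspond to zeros of the $a_\beta$ off $\Gamma$ and on $\Gamma$, respectively.

\begin{theorem}\label{thm1}
Let $u\in L^1(\RR,\fa)$. Then for every $\nu$ and every $\beta\in\delta_\nu$:

A) $a_\beta$ has no zeros in the closed sector $\Sigma_\nu$, and is positive on its bisector;

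B) $\sup_k|\tau_\beta(k)|<1$;

C) $|a_\beta(\lambda)|\ge1$ for all $\lambda\in\Sigma_\nu$.
\end{theorem}

\begin{proof}
A) Consider the potentials $su$, $0\le s\le1$. Let $S$ be the set of those $s$ for which none of the functions $a_\beta$, $\beta\in R$, vanishes in its closed sector. Clearly $0\in S$. By Lemma \ref{lem2}A, $S$ is open.

Let $s$ be a limit point of $S$. Each $a_\gamma$ tends to $1$ at infinity, so by Hurwitz's theorem it has no zeros in the interior of its sector. On the open bisector it is real by Lemma \ref{lem3}, and hence positive. At the vertex, since $\fa$ is abelian and Hermitian,
\[
a_\gamma(0)=v_\gamma^\dagger\exp\Big(s\int u\,dx\Big)v_\gamma>0 .
\]
For $\gamma\in\delta_{\nu-1}$ the bisector is $l_\nu$. So the product in (\ref{unit}) is strictly positive, and $|a_\beta|=|a_{\beta^-}|>0$ on $l_\nu$ for all $\beta\in\delta_\nu$. As $\nu$ varies, this covers both boundary rays of every sector. Thus $s\in S$. We conclude that $S=[0,1]$.

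B) By A) and (\ref{unit}), $|\tau_\beta|<1$ on the closed ray. Also $\tau_\beta$ is continuous and tends to $0$.

C) Put $y_\beta=\inf_{\Sigma_\nu}\log|a_\beta|$. Since $a_\beta$ is real on the bisector, $|a_\beta|$ is symmetric about it. By the minimum principle the infimum may therefore be taken over $l_\nu$. Now (\ref{unit}) gives $2y_\beta\ge\sum_\gamma I_{\beta\gamma}y_\gamma$.

Let $p_\beta=\epsilon^{\nu+1}\varpi_\beta(J)$. It is real by the proof of Lemma \ref{lem3}. It is positive because it is the top eigenvalue of the nonzero traceless operator $P(\epsilon^{\nu+1})$. Evaluating (\ref{weights}) at $P(\epsilon^\nu)$ gives the familiar Perron--Frobenius relation
\[
\sum_\gamma I_{\beta\gamma}p_\gamma=2\cos(\pi/h)\,p_\beta .
\]
Let $\theta=\min_{\beta\in R}y_\beta/p_\beta$. At a minimizing root we get $2\theta p_\beta\ge2\cos(\pi/h)\,\theta p_\beta$. Hence $\theta\ge0$.
\end{proof}

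Reality cannot be dropped. For the defining representation of $\mathfrak{sl}_3$ one has $a_\beta(0)=\frac13\,\mathrm{tr}\exp\int u\,dx$. This vanishes when $\int u\,dx=\frac{2\pi i}3\,\mathrm{diag}(1,0,-1)$.

\subsection{The fundamental analytic solutions}

Fix a faithful module $V$ of $G$. On the boundary of $\Omega_\nu$ define matrix functions $w^\pm_\nu$ by
\begin{equation}\label{w}
\begin{aligned}
1+w^-_\nu&=\exp\sum_{\beta\in\delta_\nu}\tau_\beta e^{-im_\beta kx}e_\beta,&
1+w^+_\nu&=\exp\Big(-\sum_{\beta\in\delta_\nu}\rho_\beta e^{im_\beta kx}f_\beta\Big)&&\text{on }l_\nu,\\
1+w^-_\nu&=\exp\sum_{\beta\in\delta_{\nu+1}}\tilde\tau_\beta e^{im_\beta kx}f_\beta,&
1+w^+_\nu&=\exp\Big(-\sum_{\beta\in\delta_{\nu+1}}\tilde\rho_\beta e^{-im_\beta kx}e_\beta\Big)&&\text{on }l_{\nu+1}.
\end{aligned}
\end{equation}
For $\lambda\in\overline\Omega_\nu$ define the diagonal Gauss factor $D_\nu(\lambda)\in\exp\ft$ by
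\[
D_\nu^{\varpi_\gamma}=a_\gamma,\qquad\gamma\in\delta_\nu\cup\delta_{\nu-1}.
\]

\begin{proposition}\label{prop1}
Let $u\in L^1(\RR,\fa)$. There are $G$-valued solutions $\xi^-_\nu$ and $\xi^+_\nu=\xi^-_\nu D_\nu^{-1}$ of
\begin{equation}\label{xieq}
\xi_x=\lambda[J,\xi]+u\xi
\end{equation}
with the following properties. Together with their inverses they are bounded and continuous on $\RR\times\overline\Omega_\nu$. They are analytic in $\Omega_\nu$ and tend to $1$ as $\lambda\to\infty$, uniformly in $x$. They solve the RHP
\begin{equation}\label{rhp}
\xi^\pm_\nu(1+w^\pm_\nu)=\xi^\pm_{\nu-1}(1+w^\pm_{\nu-1})\qquad\text{on }l_\nu .
\end{equation}
If also $u\in L^2$, then $\xi^\pm_\nu-1\in L^2(\partial\Omega_\nu)$, with norm bounded in $x$.
\end{proposition}

\begin{proof}
Let first $u$ have compact support. By Theorem \ref{thm1}, for $\lambda\in\overline\Omega_\nu$ there is a Gauss decomposition $T=T_\nu D_\nu S_\nu^{-1}$ with $T_\nu\in N_\nu^-$ and $S_\nu\in N^+_\nu$. Put $\xi^-_\nu=\psi_-S_\nu e^{-\lambda Jx}$ and $\xi^+_\nu=\psi_+T_\nu e^{-\lambda Jx}$. They solve (\ref{xieq}), and
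\begin{equation}\label{columns}
\xi^-_\nu v_\gamma=\phi_\gamma,\qquad v_\gamma^\dagger(\xi^-_\nu)^{-1}=a_\gamma^{-1}\phi^*_\gamma,\qquad\gamma\in\delta_\nu\cup\delta_{\nu-1}.
\end{equation}

On $l_\nu$ both decompositions, for $\Pi_\nu$ and for $\Pi_{\nu-1}$, refine the unique factorization $T=n_-g_0n_+^{-1}$ of the following kind: $g_0$ commutes with $P(\epsilon^\nu)$, and $\log n_\pm$ involve only the roots $\alpha$ with $\pm\alpha(P(\epsilon^\nu))>0$. The remaining coefficients are read off from (\ref{block}) and from its analogue with the opposite order of the triangular factors. We find
\begin{gather*}
S_\nu\exp\sum\tau_\beta e_\beta=n_+=S_{\nu-1}\exp\sum\tilde\tau_\beta f_\beta,\\
T_\nu\exp\Big(-\sum\rho_\beta f_\beta\Big)=n_-=T_{\nu-1}\exp\Big(-\sum\tilde\rho_\beta e_\beta\Big),
\end{gather*}
with sums over $\beta\in\delta_\nu$. This proves (\ref{rhp}).

Next consider the vector $\mathbf v=(v_\gamma,v_\gamma^\dagger)_\gamma$ in $\bigoplus_\gamma(V_\gamma\oplus V_\gamma^*)$, with $\gamma$ as in (\ref{columns}). Its stabilizer is $N^+_\nu\cap N^-_\nu=\{1\}$. We have $\langle\mathbf v,Z\mathbf v\rangle=0$ for all $Z\in\g$, because the contributions of $V_\gamma$ and $V_\gamma^*$ cancel. By the Kempf--Ness theorem \cite{KN}, a vector with this property has a closed orbit. Hence $g\mapsto g\mathbf v$ is a closed embedding, and the entries of $g^{\pm1}$ in $V$ are polynomials in $g\mathbf v$.

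By (\ref{columns}), $\xi^-_\nu$ and its inverse are therefore fixed polynomials in $\phi_\gamma$ and $a_\gamma^{-1}\phi_\gamma^*$. For general $u$ we define $\xi^-_\nu$ by the same polynomials. All claims now follow from Lemma \ref{lem2} and $|a_\gamma|\ge1$. In particular (\ref{xieq}) and (\ref{rhp}) are inherited from the truncations of $u$ by uniform convergence.
\end{proof}

\begin{corollary}\label{cor1}
Let $u\in L^1(\RR,\fa)$. For every $\lambda\in\CC$ and every finite-dimensional module, the equation $L\psi=0$ has no nonzero solution in $L^2(\RR)$. The potential $u$ is uniquely determined by the $r$ functions $\tau_\beta$, $\beta\in\delta$.
\end{corollary}

\begin{proof}
Every solution has the form $\xi^-_\nu e^{\lambda Jx}v$. The inverse of $\xi^-_\nu$ is bounded, and $e^{\lambda Jx}v\notin L^2(\RR)$ for $v\ne0$. If two potentials have the same $\tau_\beta$, the quotient of their solutions $\xi^-$ is continuous across $\Gamma$ and tends to $1$. It equals $1$ by Liouville's theorem, and (\ref{xieq}) shows that the potentials agree.
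\end{proof}

\subsection{Laboratory coordinates}

Along the space direction $\partial_y=\partial_x-\partial_t$ the pair (\ref{lax}) gives
\begin{equation}\label{lab}
\psi_y=\big(\lambda J+p+\lambda^{-1}e^{\ad q}J^\dagger\big)\psi ,
\end{equation}
where $q(y)$ and $p(y)=q_x$ are independent Cauchy data. Define $a_\beta,b_\beta,\tilde b_\beta$ by (\ref{series}), with $\lambda J$ replaced by $\lambda J+\lambda^{-1}J^\dagger$ and $u$ by $p+\lambda^{-1}(e^{\ad q}-1)J^\dagger$.

\begin{corollary}\label{cor2}
If $q,q_y,p\in L^1(\RR,\fa)$, then all statements of Theorem \ref{thm1} hold for (\ref{lab}).
\end{corollary}

\begin{proof}
The Hermitian part of $\lambda J+\lambda^{-1}J^\dagger$ is $(1+|\lambda|^{-2})P(\lambda)$. So for $\lambda\ne0$ the series converge in the same sectors, and Lemma \ref{lem3} holds by (\ref{sigma}). The proof of Lemma \ref{lem2}A applies for $|\lambda|\ge1$, since the additional term of the potential is $O(1/|\lambda|)$ in $L^1$.

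For $|\lambda|\le1$ substitute $\psi=e^q\psi'$. This replaces the potential by $p-q_y+\lambda(e^{-\ad q}-1)J$. The coefficients $a_\beta,b_\beta,\tilde b_\beta$ do not change; this is clear for compact support and follows in general by density. The same proof, with $\lambda^{-1}$ as the large parameter, gives $a_\beta\to1$ and $b_\beta\to0$ as $\lambda\to0$. It also gives continuous dependence on $(q,q_y,p)$, uniformly in $\lambda$. The proof of Theorem \ref{thm1} can now be repeated along the path $(sq,sp)$.
\end{proof}

Take $\g=\mathfrak{sl}_3$, $J=E_{12}+E_{23}+E_{31}$, and $q,p$ proportional to $\mathrm{diag}(1,-1,0)$. After diagonalizing $J$ and rescaling $y$, (\ref{lab}) is the spectral problem for the Tzitz\'eica equation used in \cite{HWZ}. The functions $s_{11}$ and $s^A_{11}$ of that paper are two of the $a_\beta$. Hence \cite[Assumption 2.1]{HWZ} holds for all real Schwartz initial data.

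\section{The dispersion relations and the Riemann--Hilbert problem}

\subsection{Reconstruction of the diagonal Gauss factors}

Let $u\in L^1(\RR,\fh)$ be such that no $a_\gamma$ vanishes at a point of $\Gamma$. By (\ref{minor}) we can define
\[
\ell_\beta(k)=-\log\big(1-\tau_\beta(k)\tilde\tau_\beta(k)\big),\qquad\ell_\beta(\infty)=0 .
\]
The functions $a_\gamma$ have finitely many zeros. List those in $\Omega_0\cup\Omega_1$ as $\lambda_1,\dots,\lambda_N$, with multiplicity. If $\lambda_j\in\Omega_\nu$ is listed as a zero of $a_\gamma$, let $\beta_j\in\Pi_\nu$ be the simple root dual to $\varpi_\gamma$.

\begin{theorem}\label{thm2}
A) For $\gamma\in\delta_\mu$ and $\lambda\in\Sigma_\mu\setminus\Gamma$,
\begin{equation}\label{disp}
\begin{split}
a_\gamma(\lambda)={}&\prod_{j=1}^N\prod_{n=0}^{h-1}(\lambda-\omega^n\lambda_j)^{\varpi_\gamma(c^n\beta_j^\vee)}\\
&\times\exp\Bigg(\frac1{2\pi i}\sum_{\nu=0}^1\sum_{\beta\in\delta_\nu}\int_0^\infty\ell_\beta(k)\sum_{n=0}^{h-1}\frac{\varpi_\gamma(c^n\beta^\vee)}{k-\epsilon^{-\nu-2n}\lambda}\,dk\Bigg).
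\end{split}
\end{equation}
For every real $u\in L^1$ this holds with $N=0$ and $\ell_\beta=-\log(1-|\tau_\beta|^2)$.

B) For real $u\in L^1\cap L^2$,
\begin{equation}\label{planch}
\int_{-\infty}^\infty(u,u)\,dx=-\frac{2h}\pi\sum_{\beta\in\delta}\frac{m_\beta}{(\beta,\beta)}\int_0^\infty\log\big(1-|\tau_\beta(k)|^2\big)\,dk .
\end{equation}
\end{theorem}

\begin{proof}
A) Evaluate the fundamental characters of $\Pi_\nu$ on $D_\nu D_{\nu-1}^{-1}$, for $\lambda\in l_\nu$. For $\gamma\in\delta_{\nu-1}$ the character $\varpi_\gamma$ gives $1$. For $\beta\in\delta_\nu$, by (\ref{weights}) and (\ref{minor}), the character $\varpi_\beta$ gives $a_\beta a_{\beta^-}\prod_\gamma a_\gamma^{-I_{\beta\gamma}}=e^{\ell_\beta}$. Hence
\[
D_\nu D_{\nu-1}^{-1}=\exp\sum_{\beta\in\delta_\nu}\ell_\beta\beta^\vee .
\]
Let $B(\lambda)=\prod_{j,n}(\lambda-\omega^n\lambda_j)^{c^n\beta_j^\vee}$, a rational function with values in $\exp\ft$. Since $\sum_nc^n=0$, it tends to $1$ at infinity. By (\ref{zh}), $D_\nu B^{-1}$ is regular in all of $\overline\Omega_\nu$. So $D_\nu B^{-1}=\exp d_\nu$, where $d_\nu$ is analytic, continuous up to the boundary and vanishes at infinity. Its jump $d_\nu-d_{\nu-1}$ equals $\sum_{\beta\in\delta_\nu}\ell_\beta\beta^\vee$, because both are continuous logarithms vanishing at infinity. Cauchy's formula in a large disc gives
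\begin{equation}\label{d}
d(\lambda)=\lim_{M\to\infty}\frac1{2\pi i}\sum_{\nu=0}^{2h-1}\sum_{\beta\in\delta_\nu}\beta^\vee\int_0^M\frac{\ell_\beta(k)\,dk}{k-\epsilon^{-\nu}\lambda}.
\end{equation}
Grouping the roots into orbits and applying $\varpi_\gamma$ yields (\ref{disp}). The kernel in (\ref{disp}) is $O(k^{-2})$, again because $\sum_nc^n=0$. The statement for real $u$ follows from Theorem \ref{thm1}.

B) Let $\lambda\to\infty$ along a ray inside $\Omega_0$. We compute $d^{(1)}=\lim\lambda d(\lambda)$ in two ways. By Lemma \ref{lem2}B and Theorem \ref{thm1}, $\ell_\beta\in L^1$. Since $\epsilon^\nu(\beta^\vee,J)=-2im_\beta/(\beta,\beta)$ for $\beta\in\delta_\nu$, formula (\ref{d}) gives
\[
(d^{(1)},J)=\frac h\pi\sum_{\beta\in\delta}\frac{m_\beta}{(\beta,\beta)}\int_0^\infty\ell_\beta\,dk .
\]

Now let $\gamma\in\delta_0\cup\delta_{-1}$ and $v=v_\gamma$, and let $\perp$ denote the projection onto $v^\perp$. By (\ref{volt}), $\lambda\phi_\gamma^\perp$ is the convolution of $(u\phi_\gamma)^\perp$ with $\lambda e^{\lambda Ky}\mathbf 1_{y>0}$. On $v^\perp$ this kernel is an approximate identity of total mass $-K^{-1}$. Also $(u\phi_\gamma)^\perp\to uv$ in $L^2$. Hence $\lambda\phi_\gamma^\perp\to-K^{-1}uv$ in $L^2$.

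Write $u=\sum_{\alpha>0}(u_\alpha e_\alpha+\bar u_\alpha f_\alpha)$, with positivity defined by $\Pi_0$. By (\ref{ab}),
\[
\lambda(a_\gamma-1)\to-\int v^\dagger uK^{-1}uv\,dx=\sum_{\alpha>0}\frac{\varpi_\gamma(\alpha^\vee)}{\alpha(J)}\|u_\alpha\|_2^2 .
\]
Thus $d^{(1)}=\sum_{\alpha>0}\alpha^\vee\|u_\alpha\|_2^2/\alpha(J)$, and
\[
(d^{(1)},J)=\sum_{\alpha>0}\frac{2\|u_\alpha\|^2_2}{(\alpha,\alpha)}=\frac12\int(u,u)\,dx .\qedhere
\]
\end{proof}

For the classical series, relations of this type are known \cite{BC,GY94}. The integer exponents in (\ref{disp}) are of the same form as those in the $S$-matrix formula of \cite{Dorey}.

\subsection{The Riemann--Hilbert problem with arbitrary data}

Let $\mathcal H=\bigoplus_\nu L^2(\partial\Omega_\nu,\mathrm{End}\,V)$. Let $\mathcal E\subset\mathcal H$ be the sum of the Hardy--Smirnov spaces $E^2(\Omega_\nu)$. For $F=(F_\nu)$ put
\[
\Delta F=F_\nu-F_{\nu-1}\ \text{ on }l_\nu,\qquad\oint F=\sum_\nu\int_{\partial\Omega_\nu}F_\nu\,dz=\int_\Gamma\Delta F\,dz .
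\]
We use the standard properties of Cauchy integrals; see e.g.\ \cite{Lenells}. The map $\Delta:\mathcal E\to L^2(\Gamma)$ is an isomorphism, and its inverse is the Cauchy integral. The space $\mathcal E$ is preserved by multiplication by bounded analytic functions, and $\oint F_1F_2=0$ for $F_1,F_2\in\mathcal E$. A function which is analytic in a sector, continuous up to the boundary, square integrable there and vanishes at infinity belongs to $E^2$.

We now regard $(\tau_\beta,\tilde\tau_\beta)_{\beta\in\delta}$ as an arbitrary element of $\mathcal Z=(H^1_0)^{2r}$, extended to $R$ along the orbits. We do the same with $(\rho_\beta,\tilde\rho_\beta)_{\beta\in\delta}$, and define $w^\pm$ by (\ref{w}). For $F=\xi^\pm-1\in\mathcal E$ the RHP (\ref{rhp}) reads
\[
\mathcal A^\pm(x)F\equiv\Delta\big(F(1+w^\pm)\big)=-\Delta w^\pm .
\]
Where $\mathcal A^\pm(x):\mathcal E\to L^2(\Gamma)$ is invertible, we denote the solution by $F^\pm$ and put
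\begin{equation}\label{recon}
u^\pm(x)=-\frac1{2\pi i}\Big[J,\oint w^\pm+\oint F^\pm w^\pm\Big].
\end{equation}
The term $\oint w^\pm$ is a finite sum of Fourier integrals, understood in the $L^2(dx)$ sense.

\begin{lemma}\label{lem4}
Suppose that the data come from a real $u\in L^{2,1}$ with $\int u\,dx=0$. Then they lie in $\mathcal Z$, the operators $\mathcal A^\pm(x)$ are invertible for all $x$, and $u^\pm=u$.
\end{lemma}

\begin{proof}
The data lie in $H^1$ by Lemma \ref{lem2}C and Theorem \ref{thm1}. They vanish at $k=0$ because $T(0)=\exp\int u\,dx=1$. We drop the sign $\pm$. By (\ref{rhp}), $\mu=\xi(1+w)$ has the same value on both sides of each ray. Hence $\mathcal A(F\xi)=(\Delta F)\mu$ for all $F\in\mathcal E$. As $\xi^{\pm1}$ and $\mu^{\pm1}$ are bounded, $\mathcal A$ is invertible. By Proposition \ref{prop1} the solution is $F=\xi-1$, and so
\[
\lambda F(\lambda)=\frac1{2\pi i}\oint\frac{\lambda}{\lambda-z}\,(w+Fw).
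\]
Let $\lambda\to\infty$ along a ray inside $\Omega_0$. The factor $\lambda/(\lambda-z)$ tends to $1$ boundedly on $\Gamma$. The first term converges in $L^2(dx)$ by Plancherel's theorem. The second converges pointwise and boundedly in $x$. Since $\xi\to1$ uniformly, we can pass to the limit in $\xi_x=[J,\lambda F]+u\xi$ in the sense of distributions. The result is (\ref{recon}) with $u$ on the left.
\end{proof}

\begin{proposition}\label{prop2}
A) For every bounded subset of $\mathcal Z$ there are $x_0$ and $C$ with the following property. For all data in this subset and $\pm x\ge x_0$, the operator $\mathcal A^\pm(x)$ is invertible, and
\[
\int_{\pm x\ge x_0}(1+x^2)|u^\pm|^2dx\le C .
\]

B) The set $\mathcal U^\pm\subset\mathcal Z$ of data for which $\mathcal A^\pm(x)$ is invertible for all $\pm x\ge0$ is open. On it, $u^\pm$ is a holomorphic function with values in $L^{2,1}(\RR_\pm,\mathrm{End}\,V)$.
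\end{proposition}

\begin{proof}
We drop the sign $\pm$ and let $x$ lie on the corresponding half-line. Implicit constants depend only on a bound for the data.

A) Put $w'=(1+w)^{-1}-1$. By (\ref{w}), both $w_\nu$ and $w'_\nu$ are finite sums of terms
\begin{equation}\label{terms}
g(k)e^{iks}B\ \text{ supported on }l_\nu,\qquad g(k)e^{-iks}B\ \text{ supported on }l_{\nu+1}.
\end{equation}
Here $s=m|x|$ with a constant $m>0$, and $g\in H_0^1$ is a monomial in the data. The constant matrices $B$ are products of root vectors, all positive for $\Pi_\nu$ in the case of $w^-$ and all negative in the case of $w^+$. So for each $\nu$ they lie in one nilpotent associative algebra.

\emph{Step 1: analytic approximation.} Extend $g$ by zero and write $g(k)=\int\check g(y)e^{iky}dy$. Then $\check g\in L^{2,1}$ and $\int\check g\,dy=0$. Put
\[
g_s(z)=\int_{-s/2}^\infty\check g(y)e^{iz(y+s)}dy,\qquad\im z\ge0 .
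\]
This function is analytic for $\im z>0$, continuous, bounded by $\|\check g\|_1$, and vanishes at infinity. The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\|ge^{iks}-g_s\|_{L^\infty(\RR)}\lesssim s^{-1/2},\qquad\|ge^{iks}-g_s\|_{L^2(\RR)}\lesssim s^{-1}.
\]
To estimate $g_s$ on the other side of the sector, write
\[
g_s(z)=-e^{izs}\int_{-\infty}^{-s/2}\check g\,dy+\int_{-s/2}^\infty\check g(y)\big(e^{iz(y+s)}-e^{izs}\big)dy .
\]
The last bracket is at most $e^{-s\,\im z/2}\min(2,|zy|)$ in modulus. By Cauchy--Schwarz, $|g_s(z)|\lesssim(s^{-1/2}+|z|^{1/2})e^{-s\,\im z/2}$. With $\kappa=\frac14\sin(\pi/h)$ this gives
\begin{equation}\label{other}
|g_s(\epsilon k)|\lesssim s^{-1/2}e^{-\kappa sk},\qquad k\ge0 .
\end{equation}

Replace each term of the first kind in (\ref{terms}) by $g_s(\epsilon^{-\nu}\lambda)B$, defined on all of $\overline\Omega_\nu$. Treat the terms of the second kind by the mirror construction. We obtain uniformly bounded functions $w_{\rm a},w'_{\rm a}\in\mathcal E$ with
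\begin{equation}\label{approx}
\|w-w_{\rm a}\|_\infty\lesssim|x|^{-1/2},\qquad\|w-w_{\rm a}\|_2+\|w'-w'_{\rm a}\|_2\lesssim|x|^{-1}.
\end{equation}

\emph{Step 2: invertibility.} Since $w_{\rm a}$ is nilpotent, $(1+w_{\rm a})^{-1}$ is a polynomial in $w_{\rm a}$. So $F\mapsto F_1=F(1+w_{\rm a})$ is an automorphism of $\mathcal E$, uniformly bounded together with its inverse. We have
\[
\mathcal AF=\Delta F_1+\Delta\big(F_1(1+w_{\rm a})^{-1}(w-w_{\rm a})\big).
\]
By (\ref{approx}), $\mathcal A$ is invertible with $\|\mathcal A^{-1}\|\lesssim1$ once $|x|\ge x_0$, for some $x_0\ge1$.

\emph{Step 3: decay.} Let $F$ be the solution. Using $(1+w')(1+w)=1$ we find
\[
\mathcal A(F-w'_{\rm a})=\Delta\big((w'-w'_{\rm a})(1+w)\big).
\]
Hence $\|F-w'_{\rm a}\|_2\lesssim|x|^{-1}$. As $\oint(F-w'_{\rm a})w_{\rm a}=0$, it follows that
\[
\oint Fw=\oint(F-w'_{\rm a})(w-w_{\rm a})+\oint w'_{\rm a}w=O(x^{-2})+\oint w'_{\rm a}w .
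\]
The last integral is a sum over pairs of terms (\ref{terms}), with parameters $(g_1,s_1)$ and $(g_2,s_2)$.

If the two terms are supported on different sides of the sector, we use (\ref{other}) and $|g_2(k)|\lesssim k^{1/2}$. The contribution is $O(x^{-2})$. If both are supported on $l_\nu$, Parseval's formula gives
\[
\Big|\int_\RR(g_1)_{s_1}(k)\,g_2(k)e^{iks_2}dk\Big|\le2\pi\big(|\check g_1|*|\check g_2|\big)(-s_1-s_2),
\]
and similarly on $l_{\nu+1}$. Here $s_1+s_2$ is a fixed positive multiple of $|x|$, and $L^{2,1}$ is a Banach algebra under convolution. So this contribution is bounded in $L^{2,1}$. Finally, $\oint w$ is a linear combination of functions $\check g(\mp m|x|)$, which are bounded in $L^{2,1}$ too.

B) The function $w\in L^2\cap L^\infty$ is jointly continuous in $x$ and the data, and polynomial in the data. Take a point of $\mathcal U$. By Step 2 and the compactness of $\{|x|\le x_0\}$, it has a neighbourhood on which $\mathcal A(x)^{-1}$ exists and is bounded uniformly on the whole half-line. On this neighbourhood $\oint Fw$ is holomorphic for each $x$, uniformly bounded, and bounded in $L^{2,1}$ by Step 3. Its pairing with any compactly supported test function is thus holomorphic. Hence it is holomorphic as a map to $L^{2,1}$. The term $\oint w$ is a continuous polynomial map to $L^{2,1}$.
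\end{proof}

\section{The range of the minimal sets of scattering data}

\subsection{Bijectivity of the scattering map}

Introduce the real Hilbert space $X$ and the open convex set $Y$,
\[
X=\Big\{u\in L^{2,1}(\RR,\fa):\int u\,dx=0\Big\},\qquad
Y=\Big\{(\tau_\beta)_{\beta\in\delta}\in(H^1_0)^r:\ \|\tau_\beta\|_\infty<1\Big\}.
\]
The condition on the mean says that $u=q_x$ with $q(\pm\infty)=0$. That is, the field tends at both ends to the unique vacuum of the real ATFT.

\begin{theorem}\label{thm3}
For every simple Lie algebra of rank $r\ge2$, the scattering map $\mathcal R:u\mapsto(\tau_\beta)_{\beta\in\delta}$ is a bijection of $X$ onto $Y$. Both $\mathcal R$ and $\mathcal R^{-1}$ are real-analytic. For every $\tau\in Y$ and every $x\in\RR$, the RHP with data $(\tau,\bar\tau)$ is uniquely solvable in $1+\mathcal E$, and $\mathcal R^{-1}\tau$ is the function $u^-$ in (\ref{recon}).
\end{theorem}

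\begin{proof}
\emph{Step 1: the direct map.} By Theorem \ref{thm1} and Lemma \ref{lem4}, $\mathcal R$ maps $X$ into $Y$. It is real-analytic by Lemma \ref{lem2}C, since $a_\beta$ is invertible in the Banach algebra $\CC\oplus H^1$. By (\ref{ab}), its differential at $0$ is
\[
u\mapsto\big(\hat u_\beta(m_\beta k)\big)_{\beta\in\delta},\qquad\hat u(k)=\int e^{ikx}u(x)\,dx .
\]
The map $u\mapsto\hat u|_{k>0}$ is an isomorphism of $X$ onto $H^1_0\otimes\fh$. By (\ref{ucomp}), the $u_\beta$ with $\beta\in\delta$ are linear coordinates on $\fh$. So the differential is invertible, and $\mathcal R(X)$ contains a neighbourhood of $0$.

\emph{Step 2: the inverse map.} For any $\tau\in Y$ the functions $\ell_\beta=-\log(1-|\tau_\beta|^2)$ lie in $H^1_0$ and depend real-analytically on $\tau$. Define $d$ by the Cauchy integral (\ref{d}). Since $\ell_\beta(0)=0$, the derivative of $d$ is the Cauchy integral of the derivative of the jump. So the boundary values of $d$ lie in $H^1$ and depend boundedly on the $\ell_\beta$. Therefore
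\[
\rho_\beta[\tau]=\bar\tau_\beta\exp\big(-2i\,\im\varpi_\beta(d_\nu)\big)\big|_{l_\nu},\qquad\beta\in\delta_\nu,\quad\nu=0,1,
\]
defines a real-analytic map $Y\to(H^1_0)^r$. If $\tau=\mathcal Ru$, Theorem \ref{thm2}A shows that $\rho_\beta[\tau]=\bar\tau_\beta\bar a_\beta/a_\beta$. This is the coefficient $\rho_\beta$ of $u$.

Let $U$ be the set of $\tau\in Y$ with $(\tau,\bar\tau)\in\mathcal U^-$ and $(\rho[\tau],\overline{\rho[\tau]})\in\mathcal U^+$. For $\tau\in U$ let $\mathcal I\tau$ be equal to $u^-$ for $x<0$ and to $u^+$ for $x>0$. By Proposition \ref{prop2}B, $U$ is open and $\mathcal I:U\to L^{2,1}(\RR,\mathrm{End}\,V)$ is real-analytic. By Lemma \ref{lem4}, $\mathcal R(X)\subset U$ and $\mathcal I\mathcal R=\mathrm{id}$.

\emph{Step 3: the range is open.} Let $U_0$ be the connected component of $U$ containing $0$. Since $X$ is connected, $\mathcal R(X)\subset U_0$. By Step 1, for $\tau$ near $0$ we have $\mathcal I\tau\in X$ and $\mathcal R\mathcal I\tau=\tau$. Now $X$ is a closed real subspace of $L^{2,1}(\RR,\mathrm{End}\,V)$. The identity theorem for real-analytic maps gives first $\mathcal I(U_0)\subset X$, and then $\mathcal R\mathcal I=\mathrm{id}$ on $U_0$. Thus $\mathcal R$ is a real-analytic diffeomorphism of $X$ onto $U_0$.

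\emph{Step 4: the range is closed in $Y$.} Suppose that $\mathcal Ru_j\to\tau\in Y$. Then $\rho[\mathcal Ru_j]$ converges too. By Proposition \ref{prop2}A and Lemma \ref{lem4}, the $u_j$ are bounded in $L^{2,1}$ outside a fixed interval. By (\ref{planch}) they are bounded in $L^2(\RR)$. So they are bounded in $X$, and a subsequence converges weakly to some $u\in X$.

For fixed $\lambda$, the $n$-th term of the series for $a_\beta$ or $b_\beta$ is the integral of $u_j^{\otimes n}$ against a bounded kernel. This is a continuous linear functional on the $n$-th Hilbert tensor power of $L^{2,1}$, and $u_j^{\otimes n}\to u^{\otimes n}$ weakly in that space. The series have a common majorant because $\|u_j\|_1$ is bounded. Hence $a_\beta$ and $b_\beta$ converge pointwise to those of $u$. Since $|a_\beta|\ge1$, we get $\mathcal Ru=\tau$.

As $Y$ is connected, $\mathcal R(X)=Y$. The last assertion of the theorem follows from Lemma \ref{lem4}.
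\end{proof}

\subsection{The exceptional algebras}

No matrix realization of $\g$ is needed to use (\ref{disp}). The sets $\delta_0$ and $-\delta_1$ are the two colour classes of the Dynkin diagram of $\Pi_0$. This was found case by case, by computer algebra, in \cite{GGS}. We have $c=W_1W_0$, since both elements map $\Pi_{-1}$ to $\Pi_1$. In the sector $\Omega_0$, the integers $\varpi_\gamma(c^n\beta^\vee)$ are the coordinates of $c^n\beta^\vee$ in the basis of simple coroots.

As an example take $G_2$. Changing the signs of $E_{\pm\alpha_0}$ rotates the picture by $\pi/h$, so we may assume that $\delta_0=\{\beta_{\rm s}\}$ is short and $\delta_1=\{-\beta_{\rm l}\}$ is long. In the basis $\beta_{\rm s}^\vee,\beta_{\rm l}^\vee$ we have $c(x,y)=(y-x,\,2y-3x)$. The coefficients in (\ref{disp}) are:
\[
\begin{array}{c|cccccc}
n&0&1&2&3&4&5\\\hline
c^n\beta_{\rm s}^\vee&(1,0)&(-1,-3)&(-2,-3)&(-1,0)&(1,3)&(2,3)\\
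-c^n\beta_{\rm l}^\vee&(0,-1)&(-1,-2)&(-1,-1)&(0,1)&(1,2)&(1,1)
\end{array}
\]
Label the scattering coefficients by the dimensions of the two fundamental modules. On alternate rays, (\ref{unit}) then reads
\[
|a_7|^2=|b_7|^2+a_{14},\qquad|a_{14}|^2=|b_{14}|^2+a_7^3 .
\]
For $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$, Theorem \ref{thm3} parametrizes the real fields by $2$, $4$, $6$, $7$ and $8$ independent functions with values in the unit disc.

\section{Conclusions}

For real fields, the hypothesis of the uniqueness theorem of \cite{GGS} always holds. The minimal set reduces to one complex function for each node of the Dynkin diagram. In the class $X$ these functions are subject only to $\tau_\beta\in H^1_0$ and $|\tau_\beta|<1$, so they form global coordinates. The generating functionals $\log a_\gamma$ of the integrals of motion are given by (\ref{disp}) for all simple Lie algebras.

The following problems are not settled here.
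\begin{itemize}
\item Theorems \ref{thm1} and \ref{thm3} use the reality of $q$. For the real Hamiltonian forms with indefinite kinetic energy only Theorem \ref{thm2}A applies, and the range of the scattering map remains to be described.
\item We have not determined the range for potentials with nonzero mean, or for the operator (\ref{lab}).
\item We have not computed the Poisson brackets of the $\tau_\beta$. They are needed to turn these coordinates into action-angle variables.
\end{itemize}

\end{document}
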